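\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ui}{\mathbf{i}}
\newcommand{\uj}{\mathbf{j}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\asl}{\widetilde{\mathfrak{sl}}}
\newcommand{\ov}{\overline}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\op}{\mathrm{op}}

\renewcommand\thesubsection{\thesection\Alph{subsection}}

\title{Subquotients of KLR algebras and modules of words}
\author{Claude}
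\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\setcounter{tocdepth}{2}

\begin{abstract}
We give a short proof of Maksimau's theorem realizing the KLR algebra of type
$A^{(1)}_{e-1}$ as a subquotient of the KLR algebra of type $A^{(1)}_{e}$, and of the
resulting restriction of categorical representations from $\asl_{e+1}$ to $\asl_e$.
The two algebras are compared on a module with a finite basis of words, where the only
computation needed has four terms. The proof works over any field and for all the
quivers of the original theorem, as well as for more general edge contractions.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a field $\bfk$ and integers $e\geqslant 2$ and $k\in[0,e-1]$. Contracting the arrow
$k\to k+1$ of the cyclic quiver $\ov\Gamma$ with $e+1$ vertices produces the cyclic
quiver $\Gamma$ with $e$ vertices. Correspondingly, $\asl_e$ embeds in $\asl_{e+1}$, the
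generators $e_k$ and $f_k$ going to $[e_k,e_{k+1}]$ and $[f_{k+1},f_k]$.
Maksimau \cite{Mak} showed how to restrict categorical representations along this
embedding. The purpose of this paper is to simplify the proof.

Let $\ov\calC=\bigoplus_{\nu\in\bbZ^{e+1}}\ov\calC_\nu$ be a categorical representation
of $\asl_{e+1}$, with functors $\ov E_i$, $\ov F_i$ for $i\in[0,e]$ (see
Definition~\ref{df:cat}). For $\mu\in\bbZ^e$ put
$$
\ov\mu=(\mu_1,\dots,\mu_k,0,\mu_{k+1},\dots,\mu_e),\qquad
\calC_\mu=\ov\calC_{\ov\mu},\qquad \calC=\bigoplus_{\mu\in\bbZ^e}\calC_\mu,
$$
and consider the restrictions to $\calC$ of the functors
$$
(E_i,F_i)=
\begin{cases}
(\ov E_i,\ \ov F_i)&\text{if } 0\leqslant i<k,\\
(\ov E_k\ov E_{k+1},\ \ov F_{k+1}\ov F_k)&\text{if } i=k,\\
(\ov E_{i+1},\ \ov F_{i+1})&\text{if } k<i<e.
\end{cases}
$$

\begin{thm}[{\cite[Thm.~1.1]{Mak}}]
\label{thm:cat-intro}
Suppose that $\ov\calC_\nu=0$ for all $\nu\notin\bbN^{e+1}$. Then the functors $E_i$,
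$F_i$, $i\in[0,e-1]$, make $\calC$ a categorical representation of $\asl_e$.
\end{thm}

What has to be constructed is an action of the KLR algebras $R_\alpha(\Gamma)$ on the
powers of $F=\bigoplus_iF_i$. A dimension vector $\alpha$ of $\Gamma$ gives a dimension
vector $\ov\alpha$ of $\ov\Gamma$ by repeating the coordinate at the vertex $k$. The
algebra that acts a priori is the \emph{balanced KLR algebra}
$S_{\ov\alpha}(\ov\Gamma)=\bfe R_{\ov\alpha}(\ov\Gamma)\bfe/J$, where the idempotent
$\bfe$ and the ideal $J$ are recalled in Section~\ref{subs:balanced}. So
Theorem~\ref{thm:cat-intro} rests on the next statement.

\begin{thm}[{\cite[Thms.~1.2 and 2.12]{Mak}}]
\label{thm:iso-intro}
The algebras $R_\alpha(\Gamma)$ and $S_{\ov\alpha}(\ov\Gamma)$ are isomorphic.
\end{thm}

Let us describe the earlier work. The proof in \cite{Mak} lets $S_{\ov\alpha}(\ov\Gamma)$
act on a sum of quotients of polynomial rings. An induction on the length of monomials
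shows that this action is well defined \cite[Lems.~2.8--2.10]{Mak}, a computation with
Demazure operators identifies it \cite[Lem.~2.11]{Mak}, and the application to general
quivers needs a second induction \cite[Lem.~3.7]{Mak}. Appendix~A of \cite{Mak}
interprets the isomorphism through the realization of KLR algebras in equivariant
Borel--Moore homology. Riche and Williamson \cite{RW} obtained a version of
Theorem~\ref{thm:cat-intro} for representations of $GL_n$ by checking defining relations
one at a time. Mathas and Tubbenhauer \cite{MT} extended Theorem~\ref{thm:iso-intro} to
weighted KLRW algebras. Qin \cite{Qin}, who quotes the isomorphism from \cite{Mak},
studies its effect on cyclotomic quotients and Specht modules. Edge contractions of
quantum groups and Hall algebras are treated by Li \cite{Li}.

Our proof replaces polynomials by their values at finitely many points. These points are
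indexed by words in distinct letters, each letter $a$ having a colour (a vertex) and a
value $t_a$. If the colours of $a$ and $b$ are joined by one arrow, from the first to the
second, then a crossing sends the word $\cdots ab\cdots$ to $t_b-t_a$ times the word
$\cdots ba\cdots$. We replace each letter $a$ of colour $k$ by two letters $a^1$, $a^2$
of colours $k$, $k+1$ \emph{with the same value}. Then $a^2$ can never move to the left
of $a^1$. This observation gives a module over the whole algebra
$R_{\ov\alpha}(\ov\Gamma)$ on which the idempotents defining $J$ visibly vanish. Both
inductions disappear, and the Demazure computation becomes a sum of four terms, two of
which are zero. The only facts on KLR algebras that we quote are the basis theorem and
the faithful polynomial representation, which \cite{Mak} also uses.

Section~\ref{sec:KLR} proves Theorem~\ref{thm:iso-intro} for general quivers.
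Section~\ref{sec:cat} deduces Theorem~\ref{thm:cat-intro} and its extension to symmetric
Kac--Moody types \cite[Thm.~3.9]{Mak}. We do not revisit the appendices of \cite{Mak}.

Several ingredients are borrowed. The formulas for the isomorphism, the plan of comparing
two actions on one space, and the choice of reduced expressions in Lemma~\ref{lem:span}
come from \cite{Mak}. The modules of words are a form of the principal series, that is,
of convolution products of one-dimensional modules with spectral parameters \cite{KKK},
and their formulas are those of a seminormal form, compare \cite{HM}. Such convolution
products are used to relate different KLR algebras in \cite{KP}. Our contribution is to
carry out the comparison on the submodule of Lemma~\ref{lem:adm}.

\section{KLR algebras}
\label{sec:KLR}

\subsection{Quivers}
\label{subs:quivers}

Quivers have no loops. For a quiver $\Gamma$ with vertex set $I$, we write
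$h_{i,j}\in\bbN$ for the number of arrows $i\to j$, and we put
$Q_I=\bigoplus_{i\in I}\bbZ\alpha_i$ and $Q_I^+=\bigoplus_{i\in I}\bbN\alpha_i$. If
$\alpha\in Q^+_I$ has height $d$, then $I^\alpha$ is the set of sequences
$\ui=(i_1,\dots,i_d)$ with $\sum_r\alpha_{i_r}=\alpha$. The group $\frakS_d$, with simple
transpositions $s_r$, acts on sequences on the right: $\ui w=(i_{w(1)},\dots,i_{w(d)})$.

Fix a partition $I=I_0\sqcup I_1$. Let $\ov I=\ov I_0\sqcup\ov I_1\sqcup\ov I_2$, where
$$
\ov I_0=\{i^0;\ i\in I_0\},\qquad \ov I_1=\{i^1;\ i\in I_1\},\qquad
\ov I_2=\{i^2;\ i\in I_1\}.
$$
The \emph{block} of $i$ is the sequence $\phi(i)=(i^0)$ if $i\in I_0$ and
$\phi(i)=(i^1,i^2)$ if $i\in I_1$. Replacing each entry by its block defines a map
$\phi\colon I^\alpha\to\ov I^{\ov\alpha}$, where $\alpha\mapsto\ov\alpha$ is the additive
map sending $\alpha_i$ to $\alpha_{i^0}$ or to $\alpha_{i^1}+\alpha_{i^2}$.

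Throughout this section, $\ov\Gamma$ is any quiver with vertex set $\ov I$ such that
\begin{align}
\label{eq:inside}
&h_{i^1,i^2}=1,\qquad h_{i^2,i^1}=0 &&\text{for } i\in I_1,\\
\label{eq:between}
&h_{i,j}=\sum_{i'\in\phi(i),\ j'\in\phi(j)}h_{i',j'} &&\text{for } i\ne j \text{ in } I.
\end{align}
In other words, $\Gamma$ is obtained from $\ov\Gamma$ by contracting the arrows
$i^1\to i^2$.

\begin{ex}
\label{ex:cyclic}
The doubled quivers of \cite[Sec.~2B]{Mak} satisfy these conditions. They are the case
where no arrow of $\Gamma$ joins two vertices of $I_1$, the arrows entering $i\in I_1$
are attached to $i^1$, and those leaving $i$ are attached to $i^2$. For the cyclic quivers
of the introduction we take $I=[0,e-1]$, $I_1=\{k\}$, $k^1=k$, $k^2=k+1$, and $i^0=i$ for
$i<k$, $i^0=i+1$ for $i>k$.
\end{ex}

\subsection{KLR algebras}

Fix $\alpha\in Q_I^+$ of height $d$. Put $Q_{i,i}=0$ and
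$Q_{i,j}(u,v)=(v-u)^{h_{i,j}}(u-v)^{h_{j,i}}$ for $i\ne j$. For
$f\in\bfk[x_1,\dots,x_d]$ put $\partial_r(f)=(s_r(f)-f)/(x_r-x_{r+1})$.

\begin{df}
The $\bfk$-algebra $R_\alpha(\Gamma)$ is generated by orthogonal idempotents $e(\ui)$,
$\ui\in I^\alpha$, with sum $1$, by elements $x_1,\dots,x_d$ commuting with each other
and with the $e(\ui)$, and by elements $\tau_1,\dots,\tau_{d-1}$, subject
to\footnote{The sign in the last relation is that of \cite{Rou}. The opposite sign in the
arXiv version of \cite[Def.~2.2]{Mak} is a misprint: the polynomial representation used
there, which is the same as ours, satisfies the relation as written here.}
\begin{gather*}
e(\ui)\tau_r=\tau_re(\ui s_r),\qquad \tau_r\tau_s=\tau_s\tau_r\quad\text{if } |r-s|>1,\\
(\tau_rf-s_r(f)\tau_r)e(\ui)=\delta_{i_r,i_{r+1}}\partial_r(f)e(\ui)
\quad\text{for } f\in\bfk[x_1,\dots,x_d],\\
\tau_r^2e(\ui)=Q(x_r,x_{r+1})e(\ui),\\
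(\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r)e(\ui)
=\delta_{i_r,i_{r+2}}\frac{Q(x_{r+2},x_{r+1})-Q(x_r,x_{r+1})}{x_{r+2}-x_r}\,e(\ui),
\end{gather*}
where $Q$ stands for $Q_{i_r,i_{r+1}}$.
\end{df}

We need two standard facts, see \cite[Sec.~3.2, Thm.~3.7 and Prop.~3.12]{Rou} and
\cite[Sec.~2.3]{KL}.

\begin{prop}
\label{prop:standard}
$(a)$ For each pair $(\ui,w)\in I^\alpha\times\frakS_d$ choose a reduced expression
$w=s_{r_1}\cdots s_{r_l}$ and write $\tau_w=\tau_{r_1}\cdots\tau_{r_l}$. Whatever the
choices, the elements $e(\ui)f\tau_w$, with $f$ a monomial in $x_1,\dots,x_d$, form a
basis of $R_\alpha(\Gamma)$.

$(b)$ The space $\Pol_\alpha=\bigoplus_{\ui\in I^\alpha}\bfk[x_1,\dots,x_d]e(\ui)$ is a
faithful left $R_\alpha(\Gamma)$-module, where $e(\ui)$ acts by projection, $x_r$ acts by
multiplication, and
$$
\tau_r\cdot fe(\ui)=
\begin{cases}
(x_{r+1}-x_r)^{h_{i_{r+1},i_r}}s_r(f)e(\ui s_r)&\text{if } i_r\ne i_{r+1},\\
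\partial_r(f)e(\ui)&\text{if } i_r=i_{r+1}.
\end{cases}
$$
\end{prop}

Part $(a)$ is often stated with the factors in the opposite order. The anti-automorphism
fixing the generators exchanges the two forms.

\subsection{Balanced KLR algebras}
\label{subs:balanced}

Abbreviate $R=R_\alpha(\Gamma)$ and $\ov R=R_{\ov\alpha}(\ov\Gamma)$. A sequence in
$\ov I^{\ov\alpha}$ is \emph{well-ordered} if it lies in $\phi(I^\alpha)$. It is
\emph{unordered} if one of its initial segments has more entries in $\ov I_2$ than in
$\ov I_1$. Following \cite[Def.~2.6]{Mak}, put
$$
\bfe=\sum_{\ui\in I^\alpha}e(\phi(\ui)),\qquad
J=\sum_{\uj\text{ unordered}}\bfe\ov Re(\uj)\ov R\bfe,\qquad
S_{\ov\alpha}(\ov\Gamma)=\bfe\ov R\bfe/J.
$$
We also use the following right ideal of $\bfe\ov R\bfe$:
\begin{equation}
\label{eq:L}
L=\sum_{\uj\text{ well-ordered}}\ \sum_{p;\ j_p\in\ov I_1}e(\uj)\tau_p\ov R\bfe.
\end{equation}
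In each summand $e(\uj)\tau_p=\tau_pe(\uj s_p)$ and $\uj s_p$ is unordered. Hence
$L\subset J$.

\subsection{Modules of words}

Let $K$ be a field containing $\bfk$. An \emph{alphabet of type $\alpha$} is a finite set
$A$ of \emph{letters}, each letter $a$ having a \emph{colour} $c(a)\in I$ and a
\emph{value} $t_a\in K$, such that $\sum_a\alpha_{c(a)}=\alpha$ and distinct letters of
the same colour have distinct values. A \emph{word} is a sequence $u=a_1\cdots a_d$ in
which every letter occurs exactly once. Its colour is $c(u)=(c(a_1),\dots,c(a_d))$. Let
$V(A)$ be the $K$-vector space with a basis $[u]$ indexed by the words.

\begin{lem}
\label{lem:words}
The algebra $R$ acts $K$-linearly on $V(A)$ on the right as follows. We have
$[u]e(\ui)=\delta_{c(u),\ui}[u]$ and $[u]x_r=t_{a_r}[u]$. If $a$ and $b$ are the letters
of $u$ in positions $r$ and $r+1$, then
\begin{equation}
\label{eq:tau}
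[u]\tau_r=
\begin{cases}
(t_b-t_a)^{h_{c(a),c(b)}}\,[us_r]&\text{if } c(a)\ne c(b),\\
(t_b-t_a)^{-1}\bigl([u]-[us_r]\bigr)&\text{if } c(a)=c(b).
\end{cases}
\end{equation}
If the $t_a$ are algebraically independent over $\bfk$, this action is faithful.
\end{lem}

\begin{proof}
View $[u]$ as the evaluation map
$$
\Pol_\alpha\to K,\qquad \sum_\ui f_\ui e(\ui)\mapsto f_{c(u)}(t_{a_1},\dots,t_{a_d}).
$$
A letter is determined by its colour and its value, so these ring homomorphisms are
distinct, and therefore linearly independent over $K$. This embeds $V(A)$ in the right
$R$-module $\Hom_\bfk(\Pol_\alpha,K)$. Evaluating the formulas of
Proposition~\ref{prop:standard}$(b)$ gives the formulas of the statement. If the $t_a$
are algebraically independent, then the maps $[u]$ have zero common kernel. An element of
$R$ that kills $V(A)$ then kills $\Pol_\alpha$, so it is zero.
\end{proof}

From now on, $A$ is an alphabet of type $\alpha$ whose values are independent
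indeterminates, $K=\bfk(t_a;\ a\in A)$ and $V=V(A)$. The lemma gives an injective
homomorphism
$$
\rho\colon R\to\End_K(V)^\op.
$$

Define an alphabet $\ov A$ of type $\ov\alpha$ for the quiver $\ov\Gamma$ as follows. A
letter $a\in A$ of colour $i\in I_0$ gives one letter $a^0$ of colour $i^0$. A letter $a$
of colour $i\in I_1$ gives two letters $a^1$, $a^2$ of colours $i^1$, $i^2$. Each of these
letters has the value $t_a$. Letters of the same colour still have distinct values, so
$V(\ov A)$ is a right $\ov R$-module. For a word $u$ in $A$, let $\phi(u)$ be the word in
$\ov A$ obtained by replacing each letter $a$ by its block, which is $a^0$ or $a^1a^2$.

Call a word in $\ov A$ \emph{admissible} if each letter $a^1$ stands somewhere to the
left of $a^2$. Let $M\subset V(\ov A)$ be the $K$-span of the admissible words.

\begin{lem}
\label{lem:adm}
$(a)$ The subspace $M$ is an $\ov R$-submodule.

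$(b)$ The colour of an admissible word is never unordered.

$(c)$ The admissible words of well-ordered colour are exactly the words $\phi(u)$.
\end{lem}

\begin{proof}
$(a)$ Exchanging two neighbouring letters destroys admissibility only if they are
$a^1a^2$. In that case the coefficient in \eqref{eq:tau} is $t_a-t_a=0$, by
\eqref{eq:inside}.

$(b)$ An initial segment that contains $a^2$ also contains $a^1$.

$(c)$ Cut such a word into pieces along the blocks of its colour. The pieces of length
two have the form $a^1b^2$. Suppose that $a\ne b$ in one of them, and take the leftmost
such piece. By admissibility $b^1$ lies in an earlier piece, which must be $b^1b^2$. This
is absurd, since $b^2$ occurs only once. The converse is clear.
\end{proof}

By $(a)$ and $(b)$, the space $M\bfe$ is a right $\bfe\ov R\bfe$-module killed by $J$. By
$(c)$, we can identify $V$ with $M\bfe$ through $[u]\mapsto[\phi(u)]$. We get a
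homomorphism
\begin{equation}
\label{eq:rhobar}
\ov\rho\colon\bfe\ov R\bfe\to\End_K(V)^\op,\qquad\text{with}\quad
L\subset J\subset\ker\ov\rho.
\end{equation}

\subsection{The comparison of the two actions}
\label{subs:compare}

For $\ui\in I^\alpha$, let $r'$ be the position at which the $r$th block of $\phi(\ui)$
begins. Define elements of $\bfe\ov R\bfe$ by
$$
e(\ui)^*=e(\phi(\ui)),\qquad x_r^*=\sum_{\ui\in I^\alpha}e(\phi(\ui))x_{r'},\qquad
\tau_r^*=\sum_{\ui\in I^\alpha}\pm\, e(\phi(\ui))\sigma_{\ui,r}.
$$
Here the sign is $-$ exactly when $i_r=i_{r+1}\in I_1$, and $\sigma_{\ui,r}$ equals
$$
\tau_{r'},\qquad \tau_{r'}\tau_{r'+1},\qquad \tau_{r'+1}\tau_{r'},\qquad
\tau_{r'+1}\tau_{r'}\tau_{r'+2}\tau_{r'+1}
$$
when the blocks $r$ and $r+1$ have lengths $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$
respectively. In every case the factors of $\sigma_{\ui,r}$, read from left to right,
swap the two blocks by moving each letter of the first once past each letter of the
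second.

\begin{lem}
\label{lem:compare}
We have $\ov\rho(g^*)=\rho(g)$ for each generator $g=e(\ui),x_r,\tau_r$ of $R$.
\end{lem}

\begin{proof}
This is clear for $e(\ui)$ and $x_r$. Let $a$, $b$ be the letters in positions $r$, $r+1$
of a word $u$, let $i$, $j$ be their colours, and put $z=t_b-t_a$.

If $i\ne j$, then moving a letter of colour $i'$ in the block of $a$ past a letter of
colour $j'$ in the block of $b$ produces the factor $z^{h_{i',j'}}$. By
\eqref{eq:between} we get $[\phi(u)]\tau_r^*=z^{h_{i,j}}[\phi(us_r)]$, which agrees with
\eqref{eq:tau}. If $i=j\in I_0$, the two formulas are identical.

Let $i=j\in I_1$. We display only the four letters concerned and number their positions
from $1$ to $4$. By \eqref{eq:inside} and \eqref{eq:tau},
\begin{align*}
&[a^1a^2b^1b^2]\,\tau_2\tau_1\tau_3\tau_2=[a^1b^1a^2b^2]\,\tau_1\tau_3\tau_2\\
&\qquad=z^{-2}\bigl([a^1b^1a^2b^2]-[a^1b^1b^2a^2]-[b^1a^1a^2b^2]+[b^1a^1b^2a^2]\bigr)\tau_2\\
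&\qquad=z^{-2}\bigl(-z\,[a^1a^2b^1b^2]-0-0+z\,[b^1b^2a^1a^2]\bigr).
\end{align*}
Taking the sign in $\tau_r^*$ into account, we get
$[\phi(u)]\tau_r^*=z^{-1}([\phi(u)]-[\phi(us_r)])$, again as in \eqref{eq:tau}.
\end{proof}

\subsection{The isomorphism}

Fix a basis $\bfB$ of $R$ as in Proposition~\ref{prop:standard}$(a)$. Each element of
$\bfB$ is given as a product of generators. Putting a star on every factor defines a
$\bfk$-linear map $\theta\colon R\to\bfe\ov R\bfe$. By Lemma~\ref{lem:compare} we have
$\ov\rho\circ\theta=\rho$.

\begin{lem}
\label{lem:span}
We have $\bfe\ov R\bfe=\theta(R)+L$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:standard}$(a)$, the space $\bfe\ov R\bfe$ is spanned by the
elements $y=e(\uj)f\tau_w$, where $\uj=\phi(\ui)$ and $\uj w$ are well-ordered and $f$ is
a monomial. We are free to choose the reduced expression for each pair $(\uj,w)$. Let $u$
be a word of colour $\ui$.

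Suppose that $\phi(u)w$ is not admissible. Then $w$ reverses the order of two letters
$a^1$, $a^2$, which occupy some positions $p$, $p+1$ in $\phi(u)$. So we can choose a
reduced expression of $w$ that starts with $s_p$. Since $j_p\ne j_{p+1}$, we have
$e(\uj)f\tau_p=e(\uj)\tau_ps_p(f)$. Hence $y\in L$.

Otherwise, Lemma~\ref{lem:adm}$(c)$ gives $\phi(u)w=\phi(uv)$ with $v\in\frakS_d$. Take
the reduced expression of $v$ used in $\bfB$ for the pair $(\ui,v)$, and replace each
exchange of letters by the swap of their blocks described in
Section~\ref{subs:compare}. The result is an expression of $w$. It is reduced, because an
expression is reduced if and only if it exchanges no pair of letters twice. With this
choice, $e(\uj)\tau_w=\pm\theta(e(\ui)\tau_v)$. Finally, if $j_p\in\ov I_1$, then
$e(\uj)(x_{p+1}-x_p)=e(\uj)\tau_p^2$. So, modulo $L$, we may replace $x_{p+1}$ by $x_p$ in
$f$ for all such $p$. After this, $f$ involves only the variables $x_{r'}$, and
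$y\in\pm\theta(\bfB)$.
\end{proof}

The next statement contains Theorem~\ref{thm:iso-intro}.

\begin{thm}
\label{thm:iso}
Let $\Gamma$ and $\ov\Gamma$ satisfy \eqref{eq:inside} and \eqref{eq:between}, and let
$\alpha\in Q_I^+$. The assignment
$$
e(\ui)\mapsto e(\phi(\ui)),\qquad x_r\mapsto x_r^*,\qquad \tau_r\mapsto\tau_r^*
$$
defines an algebra isomorphism
$\Phi_\alpha\colon R_\alpha(\Gamma)\to S_{\ov\alpha}(\ov\Gamma)$. Moreover, $J=L$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:span}, every element of $\bfe\ov R\bfe$ has the form $\theta(y)+l$ with
$y\in R$ and $l\in L$. Its image under $\ov\rho$ is $\rho(y)$. Thus $\ov\rho$ and $\rho$
have the same image and, since $\rho$ is injective, $\ker\ov\rho\subset L$. Now
\eqref{eq:rhobar} gives $L=J=\ker\ov\rho$. So $\rho$ and $\ov\rho$ identify $R$ and
$S_{\ov\alpha}(\ov\Gamma)$ with the same subalgebra of $\End_K(V)^\op$. By
Lemma~\ref{lem:compare}, each generator $g$ corresponds to $g^*$.
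\end{proof}

\section{Categorical representations}
\label{sec:cat}

\subsection{Definitions}

Let $\Gamma$ be a quiver and let $\iota\colon Q_I\to X$ be a homomorphism of abelian
groups such that the elements $\iota(\alpha_i)$ are pairwise distinct. Given functors
$F_i$, $i\in I$, we write $F_\ui=F_{i_d}\cdots F_{i_1}$ and
$F_\alpha=\bigoplus_{\ui\in I^\alpha}F_\ui$.

\begin{df}
\label{df:cat}
A \emph{categorical representation with weights in $X$} consists of a $\Hom$-finite
abelian $\bfk$-linear category $\calC=\bigoplus_{\mu\in X}\calC_\mu$, exact biadjoint
endofunctors $E=\bigoplus_{i\in I}E_i$ and $F=\bigoplus_{i\in I}F_i$, and elements
$x\in\End(F)$ and $\tau\in\End(F^2)$, with the following properties.
\begin{itemize}
\item[$(a)$] $E_i(\calC_\mu)\subset\calC_{\mu+\iota(\alpha_i)}$ and
$F_i(\calC_\mu)\subset\calC_{\mu-\iota(\alpha_i)}$.
\item[$(b)$] For each $\alpha\in Q_I^+$, of height $d$, there is an algebra homomorphism
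$\psi_\alpha\colon R_\alpha(\Gamma)\to\End(F_\alpha)^\op$ sending $e(\ui)$ to the
projector onto $F_\ui$, and sending $x_r$ and $\tau_r$ to the restrictions of
$F^{d-r}xF^{r-1}$ and $F^{d-r-1}\tau F^{r-1}$.
\item[$(c)$] $x$ is nilpotent on $F(N)$ for each object $N$.
\end{itemize}
If $I$ is infinite, each object must be killed by almost all $E_i$ and $F_i$.
\end{df}

For the cyclic quiver with $e$ vertices, take $X=\bbZ^e$ with basis
$\varepsilon_1,\dots,\varepsilon_e$ and $\iota(\alpha_i)=\varepsilon_i-\varepsilon_{i+1}$,
where $\varepsilon_0=\varepsilon_e$. This gives the \emph{categorical representations of
$\asl_e$} of \cite[Def.~3.2]{Mak}. For an arbitrary quiver, $X=Q_I$ and
$\iota=-\mathrm{id}$ give the \emph{quasi-categorical representations} of
\cite[Def.~3.8]{Mak}. Since the $\iota(\alpha_i)$ are distinct, taking weight components
of the adjunctions shows that each pair $(E_i,F_i)$ is biadjoint.

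\subsection{Restriction from $\asl_{e+1}$ to $\asl_e$}

In the notation of Example~\ref{ex:cyclic}, the functors of the introduction are the
restrictions to $\calC$ of
\begin{equation}
\label{eq:functors}
(E_i,F_i)=
\begin{cases}
(\ov E_{i^0},\ \ov F_{i^0})&\text{if } i\in I_0,\\
(\ov E_{i^1}\ov E_{i^2},\ \ov F_{i^2}\ov F_{i^1})&\text{if } i\in I_1.
\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cat-intro}]
The map $\mu\mapsto\ov\mu$ sends $\iota(\alpha)$ to $\iota(\ov\alpha)$. Hence the
functors \eqref{eq:functors} preserve $\calC$ and satisfy $(a)$. The functor $\ov F_{k+1}$
takes $\calC$ to weights whose $(k+1)$th entry is $-1$, so it kills $\calC$. Thus
\begin{equation}
\label{eq:hyp}
E_i(\calC)\subset\calC,\quad F_i(\calC)\subset\calC\quad(i\in I),\qquad
\ov F_{i^2}(\calC)=0\quad(i\in I_1).
\end{equation}

Exactness and biadjointness pass to compositions, to stable full abelian subcategories
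and to direct sums, so they hold for $E=\bigoplus_iE_i$ and $F=\bigoplus_iF_i$. Since
$F_\ui$ is the restriction of $\ov F_{\phi(\ui)}$, the action of $\ov R$ on
$\ov F_{\ov\alpha}$ gives a homomorphism $\bfe\ov R\bfe\to\End(F_\alpha)^\op$. For $\uj$
and $p$ as in \eqref{eq:L}, the sequence $\uj s_p$ starts with some complete blocks
followed by a vertex $i^2$. By \eqref{eq:hyp}, the functor $\ov F_{\uj s_p}$ vanishes on
$\calC$. As $e(\uj)\tau_p=\tau_pe(\uj s_p)$, our homomorphism kills $L$, which equals $J$
by Theorem~\ref{thm:iso}. Composing with $\Phi_\alpha$, we obtain
$$
\psi_\alpha\colon R_\alpha(\Gamma)\to\End(F_\alpha)^\op.
$$

Define $x$ by the elements $\psi_\alpha(x_1)$ for $\alpha$ of height $1$, and $\tau$ by the
elements $\psi_\alpha(\tau_1)$ for $\alpha$ of height $2$. The formulas for $x_r^*$ and
$\tau_r^*$ are those of heights $1$ and $2$, applied to the block $r$ and to the blocks
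$r$, $r+1$ respectively. This gives $(b)$. Finally, if $\ov x\in\End(\ov F)$ is the given
endomorphism, then $x$ acts on $F_i$ as $\ov x$ or as $\ov F_{i^2}\ov x$. This
gives~$(c)$.
\end{proof}

\subsection{General quivers}

Let $\Gamma$ and $\ov\Gamma$ again be as in Section~\ref{subs:quivers}. For doubled
quivers, the following result is \cite[Thm.~3.9]{Mak}.

\begin{thm}
Let $\ov\calC$ be a quasi-categorical representation for $\ov\Gamma$. Let $\calC$ be a
full abelian subcategory that satisfies \eqref{eq:hyp} and is the direct sum of the
categories $\calC_\alpha=\calC\cap\ov\calC_{\ov\alpha}$, $\alpha\in Q_I$. Then the
functors \eqref{eq:functors} make $\calC$ a quasi-categorical representation for
$\Gamma$.
\end{thm}

\begin{proof}
Property $(a)$ follows from the definition of $\alpha\mapsto\ov\alpha$, and the finiteness
condition for infinite $I$ is inherited from $\ov\calC$. The part of the preceding proof
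that comes after \eqref{eq:hyp} does not use the shape of the quiver, so it applies
unchanged.
\end{proof}

\end{document}
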